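\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{maintheorem}{Theorem}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\AbSub}{\mathit{AbSub}~}
\newcommand{\Proj}{\mathit{Proj}~}
\newcommand{\claim}[1]{\par\medskip\noindent\textbf{Claim #1:} }
\newcommand{\claimproof}{\par\smallskip\noindent\textbf{Proof:} }

\begin{document}
\title[Abelian subalgebras determine Jordan structure]{An elementary proof that abelian subalgebras determine the Jordan structure of a von Neumann algebra}
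\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\"oring and Harding proved that, for von Neumann algebras other than $\CC\oplus\CC$ that have no type $I_2$ summand, every order-isomorphism between the posets of abelian von Neumann subalgebras is induced by exactly one Jordan $*$-isomorphism. We prove this from the spectral theorem and the polar decomposition. A counting argument recovers the projections, and an estimate in three-dimensional Euclidean space recovers the linear structure. The theorems of Sachs, Harding--Navara, Dye and Gleason are not used.
\end{abstract}

\maketitle

\section{Introduction}

Why should the inclusions among the abelian subalgebras of a von Neumann algebra $\M$ determine the sum of two operators that do not commute? D\"oring and Harding \cite{DH} showed that they do, by combining substantial results from lattice theory and operator algebras. Our purpose is to give a short, direct explanation. We write $\AbSub\M$ for the poset of unital abelian von Neumann subalgebras of $\M$, and $\Proj\M$ for its set of projections.

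For abelian $\M$ there is only one difficulty. A projection $p$ generates the same subalgebra as $1-p$, and the two must be told apart using the order alone. Sachs \cite{Sachs} solved this problem for Boolean algebras by characterizing the subalgebras that come from principal ideals. Harding and Navara \cite{HN} extended his theorem to orthomodular lattices by applying it to each maximal Boolean subalgebra and showing that the resulting maps agree.

For non-abelian $\M$ there is a second difficulty, since a map of projections must be extended linearly. In \cite{DH} this is done by Dye's theorem \cite{Dye}. Dye's proof, like the later one of Mori \cite{Mori}, builds on von Neumann's coordinatization of lattices. Bunce and Wright \cite{BWDye} derive it instead from the generalized Gleason theorem, for which see \cite{BWMG}. We settle both difficulties directly, and so obtain the main result of D\"oring and Harding \cite[Theorem~3.4]{DH}.

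\begin{maintheorem}
Let $\M$ and $\N$ be von Neumann algebras, neither of which is isomorphic to $\CC\oplus\CC$ or has a type $I_2$ summand. For every order-isomorphism $f:\AbSub\M\to\AbSub\N$, exactly one Jordan $*$-isomorphism $F:\M\to\N$ satisfies $F[\cS]=f(\cS)$ for all $\cS\in\AbSub\M$.
\end{maintheorem}

For the first difficulty, we only need to ask whether a certain interval of $\AbSub\M$ has four elements. This yields a map $\varphi$ of projections. For the second, a unit vector $\eta$ gives a measure $e\mapsto\langle\varphi(e)\eta,\eta\rangle$ on $\Proj\M$. We are free to choose $\eta$ so that this measure is concentrated on any given nonzero projection. When that projection is small enough, an elementary estimate controls the measure on finitely many prescribed projections, and this suffices for linearity. Thus we also reprove Dye's theorem, with no coordinatization, no decomposition into types, and no extension theorem for measures. A reader content to quote Dye's theorem, as in \cite{DH}, can omit Lemmas~\ref{lem:piron}--\ref{lem:local} and Claims~1 and~2.

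Interest in the theorem comes largely from the topos approach to quantum theory, where the members of $\AbSub\M$ serve as measurement contexts; see \cite{DF,LL}. There are versions for abelian $C^*$-subalgebras \cite{HamC,HamAW,LL} and for Jordan algebras \cite{HT}. These rest on a reconstruction theorem for the commutative case and, for linearity, on theorems of Gleason type.

Several ideas below come from earlier work. The passage through projections is the plan of \cite{DH}. Distinguishing $p$ from $1-p$ by the subalgebras covering the one they generate is the idea behind the \emph{directions} of Harding, Heunen, Lindenhovius and Navara \cite{HHLN}, and two such covers are already compared inside their join in \cite{HN}. Our count takes the place of the theory of Sachs on which those papers rely. Turning $\varphi$ into scalar measures is the method of \cite{BWDye}, and preservation of angles by maps of Hilbert space lattices is treated in \cite{AD}. For a one-point space, Lemma~\ref{lem:piron} is the easy special case of Gleason's theorem considered by Piron \cite{Piron} and by Cooke, Keane and Moran \cite{CKM}, and the spiral in its proof is Piron's. Describing two projections by $2\times2$ matrices \cite{Halmos} and adjoining a third row and column are standard devices; compare \cite[Section~2]{HamAW}. What we add is the localization in Lemma~\ref{lem:local} and Claim~1, which shows that the easy case is enough.

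\section{Preliminaries}

Von Neumann algebras are assumed nonzero, and subalgebras contain the unit. For a projection $p$ we put $p^\perp=1-p$. By the spectral theorem, real linear combinations of pairwise orthogonal projections are norm dense in the self-adjoint part of a von Neumann algebra $\M$. A projection $s$ is central exactly when $s^\perp\M s=0$. The algebra $\M$ has a \emph{type $I_2$ summand} if some nonzero central projection is an orthogonal sum $q+vv^*$, where $v\in\M$, $q=v^*v$ is a projection, and $q\M q$ is abelian.

\begin{definition}
A map on the projections of a unital $C^*$-algebra is \emph{additive} if it preserves sums of two orthogonal projections. A \emph{measure} is an additive map $\mu$ into $[0,1]$ with $\mu(1)=1$. An \emph{orthoisomorphism} is a bijection $\varphi:\Proj\M\to\Proj\N$ with $\varphi(1)=1$ such that $\varphi$ and $\varphi^{-1}$ are additive.
\end{definition}

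Measures preserve order, and a measure with $\mu(p)=1$ vanishes on projections orthogonal to $p$. Orthoisomorphisms preserve $0$ and complements. They also preserve orthogonality, since a sum of projections is a projection only when the terms are pairwise orthogonal.

A \emph{Jordan $*$-isomorphism} is a linear bijection preserving adjoints and the product $a\circ b=\frac12(ab+ba)$. It is unital and positive, hence bounded. It restricts to an orthoisomorphism, and by density this restriction determines it.

An $n$-dimensional member of $\AbSub\M$ is spanned by its $n$ minimal projections, which we call its \emph{atoms}. Its subalgebras correspond to partitions of the set of atoms. So it has $B_n$ subalgebras, where $B_1=1$, $B_2=2$, $B_3=5,\ldots$ are the strictly increasing Bell numbers. For a projection $p$ put
\[\A_p=\CC p+\CC p^\perp.\]
Then $\A_p=\A_q$ exactly when $q\in\{p,p^\perp\}$, and the $\A_p$ with $p\ne0,1$ are the two-dimensional members of $\AbSub\M$. An infinite-dimensional member contains infinitely many of these. Counting the elements beneath a subalgebra therefore shows that \emph{an order-isomorphism $\AbSub\M\to\AbSub\N$ preserves each finite dimension}.

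\begin{proposition}\label{prop:three}
If $\M$ is isomorphic to neither $\CC\oplus\CC$ nor $M_2(\CC)$, each projection $p\neq0,1$ lies in a three-dimensional member of $\AbSub\M$.
\end{proposition}

\begin{proof}
If a projection $r$ satisfies $0<r<p$ or $0<r<p^\perp$, take the subalgebra generated by $p$ and $r$. Otherwise $p\M p=\CC p$ and $p^\perp\M p^\perp=\CC p^\perp$. If then $p^\perp\M p=0$, we have $\M\cong\CC\oplus\CC$. If not, polar decomposition gives $v$ with $v^*v=p$ and $vv^*=p^\perp$. So $p^\perp\M p=v\,p\M p=\CC v$, and the matrix units $p,v,v^*,p^\perp$ span $\M$.
\end{proof}

\begin{definition}
A projection $e$ is \emph{oblique} to a nonzero projection $p$ if the spectrum of $pep$ in $p\M p$ is contained in $(0,1)$.
\end{definition}

In this situation, taking inverses in $p\M p$, we set
\begin{equation}\label{eq:def}
a=pep,\qquad z=(a^{-1}-p)^{1/2},\qquad v=(ea^{-1}-p)z^{-1}.
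\end{equation}
Since $p(ea^{-1}-p)=0$ and $(ea^{-1}-p)^*(ea^{-1}-p)=a^{-1}-p$, we have
\begin{equation}\label{eq:v}
pv=0,\qquad v^*v=p,\qquad ep=(p+vz)a.
\end{equation}

All the background we use on von Neumann algebras is in \cite{KR}.

\section{Main result}

Suppose $p\ne0,1$ belongs to a three-dimensional $\cS\in\AbSub\M$. Then one of $p,p^\perp$ is an atom of $\cS$ and the other is a sum of two atoms. We say that $\cS$ \emph{splits} the latter.

\begin{lemma}\label{lem:four}
Let $\cS,\cT\in\AbSub\M$ be three-dimensional and contain the projection $p\ne0,1$. One of them splits $p$ and the other splits $p^\perp$ if, and only if, $\cS\vee\cT$ exists in $\AbSub\M$ and the interval $[\A_p,\cS\vee\cT]$ has exactly four elements.
\end{lemma}

\begin{proof}
The join exists exactly when $\cS$ and $\cT$ commute, and its atoms are then the nonzero products of an atom of $\cS$ with an atom of $\cT$. If $j$ of these lie under $p$ and $k$ under $p^\perp$, the interval has $B_jB_k$ elements, one for each way of partitioning the two sets of atoms separately. This number is four just when $j=k=2$. If one of $\cS,\cT$ splits $p$ and the other $p^\perp$, they commute and $j=k=2$. If they commute and split the same projection, then $j=1$ or $k=1$.
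\end{proof}

\begin{lemma}\label{lem:ortho}
Suppose neither $\M$ nor $\N$ is isomorphic to $\CC\oplus\CC$ or $M_2(\CC)$, and let $f:\AbSub\M\to\AbSub\N$ be an order-isomorphism. There is a unique orthoisomorphism $\varphi:\Proj\M\to\Proj\N$ with $f(\A_p)=\A_{\varphi(p)}$ for all $p$.
\end{lemma}

\begin{proof}
Put $\varphi(0)=0$ and $\varphi(1)=1$. For $p\ne0,1$, use Proposition~\ref{prop:three} to choose a three-dimensional $\cS$ containing $p$. Exactly one of the two nontrivial projections in $f(\A_p)$ is an atom of $f(\cS)$. So exactly one of them, which we call $\varphi(p)$, satisfies
\begin{equation}\label{eq:rule}
p\text{ is an atom of }\cS\quad\Longleftrightarrow\quad\varphi(p)\text{ is an atom of }f(\cS).
\end{equation}
Let $\cT$ be another choice. The order condition in Lemma~\ref{lem:four} is preserved by $f$ and $f^{-1}$. So $\cS,\cT$ split different members of $\{p,p^\perp\}$ exactly when $f(\cS),f(\cT)$ split different members of $\{\varphi(p),\varphi(p)^\perp\}$. Hence \eqref{eq:rule} holds for $\cT$ as well.

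By \eqref{eq:rule} we have $\varphi(p^\perp)=\varphi(p)^\perp$, and the map built in the same way from $f^{-1}$ is inverse to $\varphi$. Let $p,q$ be orthogonal and put $r=1-p-q$. If $p,q,r$ are all nonzero, they are the atoms of some $\cS$. Then $\varphi(p),\varphi(q),\varphi(r)$ are the three atoms of $f(\cS)$, so
\[\varphi(p+q)=\varphi(r)^\perp=\varphi(p)+\varphi(q).\]
If one of $p,q,r$ is zero this is immediate. So $\varphi$ is additive, and by symmetry so is $\varphi^{-1}$.

Any orthoisomorphism with the stated property takes the atoms of a three-dimensional $\cS$ to three nonzero orthogonal projections in $f(\cS)$, hence to its atoms. It therefore obeys \eqref{eq:rule}, and so equals $\varphi$.
\end{proof}

The next three lemmas will show that $\varphi$ respects linear relations among projections. For $s\in\RR$ and $z\in\CC$, write $(s,z)$ for the vector $(s,\operatorname{Re}z,\operatorname{Im}z)$ of $\RR^3\subseteq\CC^3$. For a compact Hausdorff space $X$ and $z\in C(X)$, let $P_z\in C(X,M_3(\CC))$ be the projection whose value at $x$ has range spanned by $(1,z(x))$.

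\begin{lemma}\label{lem:piron}
Let $\mu$ be a measure on the projections of $C(X,M_3(\CC))$ with $\mu(P_0)=1$. If $z\in C(X)$ is real-valued and $z\ge c$ for a constant $c>0$, then $\mu(P_z)\le 1/(1+c^2)$.
\end{lemma}

\begin{proof}
Let $y,t\in C(X)$, with $y$ nowhere zero and $t$ real-valued. The pointwise projection $Q$ onto $(0,iy)$ is orthogonal to $P_0$ and to $P_y$, and $P_{y(1+it)}\le P_y+Q$. As $\mu(Q)=0$,
\begin{equation}\label{eq:step}
\mu(P_{y(1+it)})\le\mu(P_y).
\end{equation}
Since $z=c(1+it)(1-it)$ for $t=(z/c-1)^{1/2}$, this gives $\mu(P_z)\le\mu(P_c)$. So only constant projections remain to be considered. For a unit vector $\xi\in\RR^3$, let $m(\xi)$ be the measure of the constant projection onto $\xi$, and let $h(\xi)$ be the square of its first coordinate. A unit vector along $(1,y)$ has $h=1/(1+|y|^2)$, so it suffices to prove $m(\xi)\le h(\xi)$ when $h(\xi)>0$.

Every complex number $\rho e^{i\theta}$ with $\rho>1$ is a product of numbers $1+it$ with $t$ real. Indeed, for large $n$ the number $(1+i\tan(\theta/n))^n=e^{i\theta}/\cos^n(\theta/n)$ has modulus less than $\rho$, and the remaining real factor has the form $(1+it)(1-it)$. So \eqref{eq:step} gives
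\begin{equation}\label{eq:mono}
0<h(\xi)<h(\eta)\quad\Longrightarrow\quad m(\xi)\le m(\eta),
\end{equation}
the case $h(\eta)=1$ being trivial as then $m(\eta)=1$.

Given $\xi$, choose a unit vector $\zeta\perp\xi$ with $h(\zeta)=0$, so $m(\zeta)=0$. Rotating $\xi,\zeta$ in their plane through an angle $\theta$ gives $\xi_1,\xi_2$ with
\[m(\xi)=m(\xi_1)+m(\xi_2),\quad h(\xi_1)=h(\xi)\cos^2\theta,\quad h(\xi_2)=h(\xi)\sin^2\theta.\]
By repeating this, we can write $m(\xi)$, for any $k\ge1$, as a sum of $k$ terms $m(\xi_j)$ with $h(\xi_j)=h(\xi)/k$. Dividing the vector $(1,0)$ into $n$ parts in this way yields some $\eta$ with $h(\eta)=1/n$ and $m(\eta)\le1/n$. If $0<h(\xi)<k/n$, dividing $\xi$ into $k$ parts and using \eqref{eq:mono} gives $m(\xi)\le k\,m(\eta)\le k/n$. Hence $m(\xi)\le h(\xi)$.
\end{proof}

To use this inside $\M$ we need room for a third coordinate. This is where type $I_2$ summands must be excluded.

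\begin{lemma}\label{lem:room}
Suppose $\M$ has no type $I_2$ summand and $e,q\in\Proj\M$, with $e$ oblique to $q$. Then there is a nonzero partial isometry $w\in\M$ such that $p=w^*w$ satisfies $p\le q$ and $pw=pew=0$.
\end{lemma}

\begin{proof}
It suffices to find a projection $r\le q$ and a nonzero $y\in\M r$ with $ry=rey=0$. The polar decomposition $y=w|y|$ then has $w^*w\le r$ and $rw=rew=0$. Put $a=qeq$.

Suppose $q\M q$ is not abelian. Choose a noncentral projection $r$ of $q\M q$ that commutes with $a$: any will do if $a$ is central in $q\M q$, and otherwise some spectral projection of $a$ will do. Take a nonzero $y\in(q-r)\M r$. Then $ry=0$ and $rey=ray=ary=0$.

Suppose $q\M q$ is abelian. Define $v$ by \eqref{eq:def} with $q$ in place of $p$. By hypothesis the projection $s=q+vv^*$ is not central, so $s^\perp\M s\ne0$. As $s=q+vqv^*$, there is a nonzero $y\in s^\perp\M q$. By \eqref{eq:v} we have $q=qs$ and $qe=qes$. So $qy=qey=0$, and we take $r=q$.
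\end{proof}

\begin{lemma}\label{lem:local}
Suppose $\M$ has no type $I_2$ summand. Let $e,q\in\Proj\M$ with $q\ne0$, and let $\eps>0$. There is a nonzero projection $p\le q$ such that every measure $\mu$ on $\Proj\M$ with $\mu(p)=1$ satisfies
\[pep\ge(\mu(e)-\eps)\,p.\]
\end{lemma}

\begin{proof}
Put $\beta=\|qeq\|$. If $\beta=0$, then $e$ is orthogonal to $q$ and $p=q$ works. Otherwise we may assume $\eps<\beta$, and replace $q$ by the spectral projection of $qeq$ for $[\beta-\eps,\beta]$, which is nonzero and lies under $q$. Now
\[(\beta-\eps)p\le pep\le\beta p\qquad\text{for all projections }p\le q.\]
So it is enough to find a nonzero $p\le q$ for which $\mu(p)=1$ implies $\mu(e)\le\beta$. If $\beta=1$, take $p=q$.

If $\beta<1$, then $e$ is oblique to $q$ and to all its nonzero subprojections. Take $w$ and $p$ from Lemma~\ref{lem:room}, and define $a,z,v$ by \eqref{eq:def}. From $pw=pew=0$ we get $v^*w=0$. With \eqref{eq:v}, this shows that $u_1=p$, $u_2=v$, $u_3=w$ satisfy $u_j^*u_k=\delta_{jk}p$. Let $X$ be the spectrum of $a$ in $p\M p$, and identify $C(X)$ with the $C^*$-algebra generated by $a$ and $p$. Then
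\[\pi:C(X,M_3(\CC))\to\M,\qquad \pi\big((b_{jk})\big)=\sum_{j,k}u_jb_{jk}u_k^*\]
is a $*$-homomorphism with $\pi(P_0)=p$. Since $p+vz=ea^{-1}$ and $p+z^2=a^{-1}$,
\[\pi(P_z)=(p+vz)(p+z^2)^{-1}(p+vz)^*=ea^{-1}e.\]
This projection lies under $e$, and $(e-ea^{-1}e)p=0$. So if $\mu(p)=1$, then $\mu(e)=\mu(\pi(P_z))$. On $X$ we have $z\ge c$, where $c=(1/\beta-1)^{1/2}>0$. Lemma~\ref{lem:piron}, applied to the measure $P\mapsto\mu(\pi(P))$, gives $\mu(e)\le1/(1+c^2)=\beta$.
\end{proof}

We can now prove the theorem of D\"oring and Harding.

\begin{theorem}\label{thm:main}
Let $\M$ and $\N$ be von Neumann algebras, neither of which is isomorphic to $\CC\oplus\CC$ or has a type $I_2$ summand. For every order-isomorphism $f:\AbSub\M\to\AbSub\N$, exactly one Jordan $*$-isomorphism $F:\M\to\N$ satisfies $F[\cS]=f(\cS)$ for all $\cS\in\AbSub\M$.
\end{theorem}

\begin{proof}
As $M_2(\CC)$ has type $I_2$, Lemma~\ref{lem:ortho} applies. Let $\varphi$ be the orthoisomorphism it provides. For $e_1,\ldots,e_n\in\Proj\M$, not assumed to commute, and real $\lambda_0,\ldots,\lambda_n$, consider
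\[a=\lambda_01+\sum_{j=1}^n\lambda_je_j,\qquad b=\lambda_01+\sum_{j=1}^n\lambda_j\varphi(e_j).\]

\claim{1} If $a\le0$, then $b\le0$.

\claimproof Since $\lambda e=\lambda1-\lambda e^\perp$ and $\varphi$ preserves complements, we may assume $\lambda_1,\ldots,\lambda_n\ge0$. If the claim fails, then for some $\delta>0$ the spectral projection of $b$ for $[\delta,\infty)$ is nonzero. Write it as $\varphi(p_0)$. Given $\eps>0$, choose nonzero projections $p_0\ge p_1\ge\cdots\ge p_n$, obtaining $p_j$ from Lemma~\ref{lem:local} with $e=e_j$ and $q=p_{j-1}$. Take unit vectors $\xi$ in the range of $p_n$ and $\eta$ in the range of $\varphi(p_n)$. Then $\mu(e)=\langle\varphi(e)\eta,\eta\rangle$ is a measure with $\mu(p_j)=1$ for all $j$, so $\mu(e_j)\le\langle e_j\xi,\xi\rangle+\eps$. As $\eta$ lies in the range of $\varphi(p_0)$,
\[\delta\le\langle b\eta,\eta\rangle=\lambda_0+\sum_{j=1}^n\lambda_j\mu(e_j)\le\langle a\xi,\xi\rangle+\eps\sum_{j=1}^n\lambda_j\le\eps\sum_{j=1}^n\lambda_j.\]
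This is impossible for small $\eps$. $\Box$

\claim{2} The map $\varphi$ extends to a Jordan $*$-isomorphism $F:\M\to\N$.

\claimproof For any $a,b$ as above, Claim~1 applied to $\pm a-\|a\|1$ gives $\|b\|\le\|a\|$. So $a\mapsto b$ is a well-defined linear contraction on the real span of $\Proj\M$. Extend it by continuity to the self-adjoint part of $\M$, and then to a bounded complex-linear map $F$ preserving adjoints. The same construction for $\varphi^{-1}$ gives an inverse to $F$. As $\varphi$ preserves orthogonality, $F(a^2)=F(a)^2$ when $a$ is a real combination of pairwise orthogonal projections, hence by continuity for all self-adjoint $a$. By polarization $F$ preserves Jordan products of self-adjoint elements, and by linearity all Jordan products. $\Box$

\claim{3} $F[\cS]=f(\cS)$ for all $\cS\in\AbSub\M$.

\claimproof For each $p\in\Proj\M$,
\[p\in\cS\iff\A_p\subseteq\cS\iff\A_{\varphi(p)}\subseteq f(\cS)\iff\varphi(p)\in f(\cS).\]
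So $F$ maps the projections of $\cS$ onto those of $f(\cS)$. Each of these algebras is the norm-closed span of its projections, and $F$ is a linear homeomorphism. $\Box$
\medskip

If $G$ is any Jordan $*$-isomorphism inducing $f$, then $f(\A_p)=G[\A_p]=\A_{G(p)}$ for all $p$. By the uniqueness in Lemma~\ref{lem:ortho}, $G$ agrees with $\varphi$ on projections. Hence $G=F$.
\end{proof}

For completeness we include the standard converse, also noted in \cite{DH}.

\begin{proposition}
For any Jordan $*$-isomorphism $F:\M\to\N$ of von Neumann algebras, $\cS\mapsto F[\cS]$ is an order-isomorphism from $\AbSub\M$ to $\AbSub\N$.
\end{proposition}

\begin{proof}
Two commuting projections are sums of members of one finite orthogonal family, so their images commute. By continuity $F[\cS]$ is commutative. It is a unital self-adjoint subspace closed under $\circ$, and hence a $*$-subalgebra. Both $F$ and $F^{-1}$ are positive, so they preserve bounded increasing joins and are $\sigma$-weakly continuous. Thus $F[\cS]$ is $\sigma$-weakly closed and belongs to $\AbSub\N$. The same argument applies to $F^{-1}$.
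\end{proof}

\section{Conclusions}

The proof shows what each hypothesis is for. Excluding $\CC\oplus\CC$ and $M_2(\CC)$ ensures that one of $p,p^\perp$ can be split, so that the two can be distinguished. Excluding type $I_2$ summands supplies the third coordinate in Lemma~\ref{lem:room}. Claims~1 and~2 use nothing about $\varphi$ except that it is an orthoisomorphism, so together with Lemmas~\ref{lem:piron}--\ref{lem:local} they form a proof of Dye's theorem.

The argument does not prove the generalized Gleason theorem, because it chooses its measures and uses the surjectivity of $\varphi$ to do so. Nor does it treat posets of abelian $C^*$-subalgebras, whose members need not be generated by projections. It would be interesting to know whether the same localization can remove Gleason's theorem from the results on $AW^*$-algebras in \cite{HamAW} and on Jordan operator algebras in \cite{BWDye,HT}.

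\end{document}
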